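\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Area}{Area}
\newcommand{\A}{{\mathcal A}}
\newcommand{\T}{{\mathcal T}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\title{Primitive points in rational polygons: a short proof of oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be a plane polygon with rational vertices, and let $E_\A(t)$ be the error in approximating the number of primitive lattice points of $t\A$ by $\frac6{\pi^2}\Area(t\A)$. B\'ar\'any, Martin, Naslund, and Robins proved that $E_\A(t)=\Omega_\pm(t\sqrt{\log\log t})$ when $\A$ is star-shaped about the origin. We give a short proof whose deepest input is Mertens's estimate for the reciprocals of the primes congruent to $3$ modulo $4$. The proof does not need $\A$ to be star-shaped, and the method settles both conjectures of their paper.
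\end{abstract}

\maketitle

\section{Introduction}

The set of \emph{primitive lattice points}
\[
\P=\{(m,n)\in\Z^2\colon\gcd(m,n)=1\}
\]
has density $\frac6{\pi^2}$, and it is natural to ask how well this density predicts the number of such points in a large polygon. For a fixed polygon $\A$, the discrepancy is
\[
E_\A(t)=\#(t\A\cap\P)-\frac6{\pi^2}t^2\Area(\A).
\]
Our polygons are compact and have positive area, but need not be convex. They are called \emph{rational} when their vertices lie in $\mathbb Q^2$. Estimates are meant for large $t$, and implied constants may depend on the polygon or on the fixed numbers $c_j,f_j$ below.

The model case is the triangle $\Delta=\{(x,y)\colon 0\le y\le x\le1\}$, for which
\[
E_\Delta(t)=1+\sum_{1\le m\le t}\phi(m)-\frac3{\pi^2}t^2 .
\]
Mertens~\cite{Mertens} proved that $E_\Delta(t)\ll t\log t$, and Walfisz~\cite[page 144]{Walfisz} sharpened this to
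\begin{equation}\label{eq:Walfisz}
E_\Delta(t)\ll t(\log t)^{2/3}(\log\log t)^{4/3}.
\end{equation}
B\'ar\'any, Martin, Naslund, and Robins~\cite[Theorem 1.2]{BMNR} deduced from~\eqref{eq:Walfisz} the following bound, which we recover along the way.

\begin{theorem}\label{thm:upper}
Every rational polygon $\A$ satisfies $E_\A(t)\ll t(\log t)^{2/3}(\log\log t)^{4/3}$.
\end{theorem}

\noindent Liu~\cite{Liu} has since lowered the exponent $\frac43$ in~\eqref{eq:Walfisz} to $\frac13$, and his bound transfers in the same manner.

In the other direction, following work of Pillai and Chowla~\cite{PC} and of Erd\H os and Shapiro~\cite{ES}, Montgomery~\cite{Montgomery} proved that $E_\Delta(t)=\Omega_\pm(t\sqrt{\log\log t})$. This means that $E_\Delta(t)/(t\sqrt{\log\log t})$ has a positive upper limit and a negative lower limit. The main theorem of~\cite{BMNR}, Theorem 1.4 there, extends Montgomery's result to rational polygons that are star-shaped about the origin. Our purpose is to give a simpler proof of it. The proof applies to all rational polygons, and so also confirms~\cite[Conjecture 1.7]{BMNR}.

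\begin{theorem}\label{thm:lower}
Every rational polygon $\A$ satisfies
\[
E_\A(t)=\Omega_\pm\big(t\sqrt{\log\log t}\big).
\]
\end{theorem}

We keep the plan of~\cite{BMNR}, which is to approximate $E_\A(t)$ by a sum $\sum_j c_jE_\Delta(f_jt)$ and then average over an arithmetic progression. In~\cite{BMNR} the first step rests on a formula of Le Quang and Robins for solid angle sums. For the second step, $t$ is rescaled to make the $f_j$ integers. The terms of the sum are then forced to have a common sign by means of an auxiliary prime, quadratic reciprocity, the class number formula, and Euler products for all characters modulo that prime. Two estimates are also imported from~\cite{Montgomery}.

Our simplification is to rescale in the opposite direction, so that the $f_j$ become \emph{reciprocals} of integers. Montgomery's original progression then works unchanged, and the average over it is proportional to
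\[
\sum_j c_jf_j^2=2\Area(\A),
\]
which is nonzero whatever the signs of the $c_j$. In addition, we replace solid angles by a count of lattice points in columns, and we compute the average directly. No result of~\cite{BMNR} or~\cite{Montgomery} is assumed, and the prime number theorem is not used. For Theorem~\ref{thm:lower} we quote only the elementary estimates
\begin{equation}\label{eq:mobius}
\sum_{d\le X}\frac{\mu(d)}{d^2}=\frac6{\pi^2}+O\Big(\frac1X\Big),\qquad
\sum_{d\le X}\frac{\mu(d)}d\ll1\qquad(X\ge1)
\end{equation}
(see~\cite[Chapter 3]{Apostol}) and Mertens's estimate (see~\cite[Corollary 4.12]{MV})
\begin{equation}\label{eq:mertens}
\sum_{\substack{p\le y\\ p\equiv3\ (\mathrm{mod}\ 4)}}\frac1p=\frac12\log\log y+O(1)\qquad(y\ge3).
\end{equation}

One further paragraph gives the next result. It contains~\cite[Theorem 1.5]{BMNR}, where the $c_j$ are positive rationals, and confirms~\cite[Conjecture 1.6]{BMNR}. It is not needed for Theorem~\ref{thm:lower}.

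\begin{theorem}\label{thm:independence}
If $c_1,\dots,c_k$ are real numbers, not all zero, and $f_1,\dots,f_k$ are distinct positive rational numbers, then
\[
c_1E_\Delta(f_1t)+\dots+c_kE_\Delta(f_kt)=\Omega_\pm\big(t\sqrt{\log\log t}\big).
\]
\end{theorem}

Section~\ref{sec:split} expresses $E_\A$ in terms of $E_\Delta$ and proves Theorem~\ref{thm:upper}. Section~\ref{sec:average} establishes a criterion for oscillation and derives the other two theorems from it.

\section{Splitting the error term}\label{sec:split}

We first treat triangles with a vertex at the origin, and then assemble a polygon from them.

\begin{definition}
Write $\{x\}=x-\lfloor x\rfloor$. The \emph{sawtooth function} is $B(x)=\{x\}-\frac12$ for $x\notin\Z$, and $B(x)=0$ for $x\in\Z$.
\end{definition}

\begin{lemma}\label{lem:triangle}
Let $\T$ be a rational triangle with a vertex at the origin. There are positive rational numbers $c$ and $f$ such that $cf^2=2\Area(\T)$ and
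\[
E_\T(t)=-cft\sum_{d\le X}\frac{\mu(d)}dB\Big(\frac{ft}d\Big)+O(X)
\]
whenever $X\ge ft\ge1$. For $\T=\Delta$ one may take $c=f=1$.
\end{lemma}

\begin{proof}
The side opposite the origin lies on a line $ax+by=f$, where $a,b$ are coprime integers and $f>0$ is rational. A matrix in $\mathrm{SL}_2(\Z)$ with first row $(a,b)$ preserves both $\P$ and area. After applying it, we have
\[
\T=\{(x,y)\colon 0\le x\le f,\ \alpha x\le y\le\beta x\}
\]
with rational $\alpha<\beta$. Put $c=\beta-\alpha$, so that $cf^2=2\Area(\T)$. The triangle $\Delta$ already has this form, with $c=f=1$.

For $z>0$, let $L(z)$ count the lattice points $(m,n)$ with $0<m\le z$ and $\alpha m<n\le\beta m$, any with $m=z$ receiving weight $\frac12$. Column $m$ contains $cm+\{\alpha m\}-\{\beta m\}$ points. The weighted sum of the integers $0<m\le z$ is $\frac12z^2$ if $z\in\Z$, and $\frac12(z-B(z))^2-\frac18$ otherwise. The sequence $\{\alpha m\}-\{\beta m\}$ is periodic, with mean $\lambda$, say. Hence
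\[
L(z)=\tfrac12cz^2-czB(z)+\lambda z+O(1)\qquad(z>0).
\]
The points whose coordinates are both divisible by $d$ contribute $L(ft/d)$ to $L(ft)$, and this is zero for $d>X$. Since the boundary of $t\T$ carries $O(t)$ lattice points, M\"obius inversion gives
\begin{align*}
\#(t\T\cap\P)&=\sum_{d\le X}\mu(d)L\Big(\frac{ft}d\Big)+O(t)\\
&=t^2\Area(\T)\sum_{d\le X}\frac{\mu(d)}{d^2}
-cft\sum_{d\le X}\frac{\mu(d)}dB\Big(\frac{ft}d\Big)
+\lambda ft\sum_{d\le X}\frac{\mu(d)}d+O(X).
\end{align*}
Now apply~\eqref{eq:mobius}, noting that $t\ll X$.
\end{proof}

The first identity in the next proposition is that of~\cite[Theorem 2.5]{BMNR}. The second will take the place of the star-shaped hypothesis.

\begin{proposition}\label{prop:split}
For every rational polygon $\A$ there are rational numbers $c_1,\dots,c_k$ and positive rational numbers $f_1,\dots,f_k$ such that
\[
E_\A(t)=\sum_{j=1}^kc_jE_\Delta(f_jt)+O(t)
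\qquad\text{and}\qquad
\sum_{j=1}^kc_jf_j^2=2\Area(\A).
\]
\end{proposition}

\begin{proof}
For a triangle $\T$ as in Lemma~\ref{lem:triangle}, apply that lemma to $E_\T(t)$ and to $E_\Delta(ft)$, both times with $X=ft$. This gives
\begin{equation}\label{eq:onetriangle}
E_\T(t)=cE_\Delta(ft)+O(t),\qquad cf^2=2\Area(\T).
\end{equation}

For a general $\A$, join the origin to each edge not collinear with it, forming triangles $\T_1,\dots,\T_k$. Put $\epsilon_j=1$ if rays from the origin leave $\A$ through the $j$th edge, and $\epsilon_j=-1$ if they enter through it. For every point $w$ outside a certain finite union of lines, the ray $\{\rho w\colon\rho\ge1\}$ avoids the vertices and crosses the $j$th edge exactly when $w\in\T_j$. Counting its exits and entries, we find that
\[
\mathbf 1_\A(w)=\sum_{j=1}^k\epsilon_j\mathbf 1_{\T_j}(w).
\]
The exceptions to this identity lie on finitely many segments, whose $t$-dilates carry $O(t)$ lattice points. Therefore $\Area(\A)=\sum_j\epsilon_j\Area(\T_j)$ and $E_\A(t)=\sum_j\epsilon_jE_{\T_j}(t)+O(t)$. Substituting~\eqref{eq:onetriangle} and absorbing $\epsilon_j$ into $c_j$ finishes the proof.
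\end{proof}

\begin{remark}
Proposition~\ref{prop:split} and the bound~\eqref{eq:Walfisz} together prove Theorem~\ref{thm:upper}.
\end{remark}

\section{Averaging dilates of $E_\Delta$}\label{sec:average}

Following Montgomery~\cite{Montgomery}, we shall average over the points $t=Q(n+\frac14)$, where $Q$ is a product of primes congruent to $3$ modulo $4$. The averages are described by the function $g$ below.

\begin{definition}
Let $\chi$ be the nonprincipal character modulo $4$. For a positive rational number $r=u/v$ in lowest terms, define
\[
h(r)=\frac{\chi(u)}v\qquad\text{and}\qquad
g(r)=\sum_{d=1}^\infty\frac{\mu(d)}d\,h\Big(\frac rd\Big).
\]
The series converges absolutely, because $|h(r)|\le r$.
\end{definition}

If $r=\prod_pp^{e_p}$ with $e_p\in\Z$, then $h(r)=\prod_ph(p^{e_p})$. So $g$ has the Euler product
\begin{equation}\label{eq:euler}
g(r)=\prod_pg_p(e_p),\qquad\text{where}\quad g_p(e)=h(p^e)-\frac{h(p^{e-1})}p .
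\end{equation}
The only factors we need to know are
\begin{equation}\label{eq:local}
g_p(e)=p^e\Big(1-\frac1{p^2}\Big)\quad(e\le0)
\qquad\text{and}\qquad
g_p(1)=\chi(p)-\frac1p .
\end{equation}
In particular,
\begin{equation}\label{eq:linear}
g(r)=\frac6{\pi^2}\,r\qquad\text{whenever $1/r$ is an integer.}
\end{equation}

Here is the criterion for oscillation. We deduce the theorems from it before giving its proof.

\begin{proposition}\label{prop:criterion}
Given real numbers $c_1,\dots,c_k$ and positive rational numbers $f_1,\dots,f_k$, put
\[
F(t)=\sum_{j=1}^kc_jE_\Delta(f_jt)\qquad\text{and}\qquad
G(s)=\sum_{j=1}^kc_jf_j\,g(f_js).
\]
If $G(s)\ne0$ for some positive rational $s$, then $F(t)=\Omega_\pm(t\sqrt{\log\log t})$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower} from Proposition~\ref{prop:criterion}]
Take the $c_j$ and $f_j$ from Proposition~\ref{prop:split}, so that $E_\A(t)=F(t)+O(t)$. Let $1/s$ be the product of the numerators of the $f_j$. Each $f_js$ is then the reciprocal of an integer, and~\eqref{eq:linear} gives
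\[
G(s)=\frac{6s}{\pi^2}\sum_{j=1}^kc_jf_j^2=\frac{12s}{\pi^2}\Area(\A)\ne0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independence} from Proposition~\ref{prop:criterion}]
Discard the terms with $c_j=0$, and let $f_1$ be the largest remaining $f_j$. Let $D$ be the product of the primes that divide the denominator of some $f_j/f_1$. For $r=\prod_pp^{e_p}$, equation~\eqref{eq:euler} gives
\[
g^*(r):=\sum_{d\mid D}\mu(d)\,d\,g\Big(\frac rd\Big)
=\prod_{p\mid D}\big(g_p(e_p)-p\,g_p(e_p-1)\big)\prod_{p\nmid D}g_p(e_p).
\]
By~\eqref{eq:local}, the factor at a prime $p\mid D$ is zero if $e_p\le0$, and is $\chi(p)-p\ne0$ if $e_p=1$. Thus $g^*(D)\neq0$. For $j\ne1$, the denominator of $f_j/f_1<1$ has a prime factor $p\mid D$. The exponent of $p$ in $Df_j/f_1$ is at most zero, so $g^*(Df_j/f_1)=0$. Consequently
\[
\sum_{d\mid D}\mu(d)\,d\,G\Big(\frac D{df_1}\Big)
=\sum_jc_jf_j\,g^*\Big(\frac{Df_j}{f_1}\Big)=c_1f_1\,g^*(D)\ne0,
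\]
and $G$ is not identically zero.
\end{proof}

It remains to prove Proposition~\ref{prop:criterion}, for which we need two lemmas. The second is a variant of~\cite[Lemma 4]{Montgomery}, and as there its main term comes from Raabe's identity; see~\cite{Petermann} for related work on more general convolutions. An error of $O(1)$ is enough for us, and for that no cancellation in the M\"obius function is required beyond what Lemma~\ref{lem:triangle} has already used.

\begin{lemma}\label{lem:sawtooth}
Let $Q$ be a positive integer and $r=u/v$ a positive rational number in lowest terms. The sum $S(r)=\sum_{Q\le n<2Q}B\big(r(n+\frac14)\big)$ satisfies, with absolute implied constants,
\[
S(r)=-\frac Q4h(r)+O(v)\qquad\text{and}\qquad S(r)\ll\frac1r+Qr.
\]
\end{lemma}

\begin{proof}
Raabe's identity states that $\sum_{a=0}^{v-1}B(x+a/v)=B(vx)$. (Both sides have period $1/v$, vanish at $0$, and equal $vx-\frac12$ for $0<x<1/v$.) As $n$ runs through $v$ consecutive integers, $un$ runs through all residues modulo $v$. Each such block therefore contributes $B(u/4)=-\chi(u)/4$ to $S(r)$. There are $\lfloor Q/v\rfloor$ complete blocks, with fewer than $v$ terms left over, and the first estimate follows.

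Next, $S(r)$ differs from $\int_Q^{2Q}B(rz)\,dz$ by at most the total variation of the integrand, which is $O(Qr+1)$. The integral is $O(1/r)$, since $B$ integrates to zero over each period. As $1\le1/r+Qr$, this proves the second estimate.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $F$ and $G$ be as in Proposition~\ref{prop:criterion}. For a large integer $Q$, put $t_n=Q(n+\frac14)$. Then
\[
\frac1Q\sum_{Q\le n<2Q}\frac{F(t_n)}{t_n}=\frac14G(Q)+O(1).
\]
\end{lemma}

\begin{proof}
By linearity we may suppose that $F(t)=E_\Delta(ft)$, so that $G(Q)=fg(fQ)$. Assume $Q\ge1/f$. Since $Q^2<t_n<2Q^2$, Lemma~\ref{lem:triangle} applies to every $E_\Delta(ft_n)$ with the same cutoff $X=2fQ^2$, and yields
\[
\frac1Q\sum_{Q\le n<2Q}\frac{E_\Delta(ft_n)}{t_n}
=-\frac fQ\sum_{d\le X}\frac{\mu(d)}dS\Big(\frac{fQ}d\Big)+O(1).
\]
By the second estimate of Lemma~\ref{lem:sawtooth}, the terms with $d>Q$ contribute
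\[
\ll\frac1Q\sum_{Q<d\le X}\Big(\frac1Q+\frac{Q^2}{d^2}\Big)\ll1.
\]
The denominator of $fQ/d$ is $O(d)$, so by the first estimate the terms with $d\le Q$ contribute
\[
\frac f4\sum_{d\le Q}\frac{\mu(d)}d\,h\Big(\frac{fQ}d\Big)+O(1).
\]
Since $|h(r)|\le r$, this last sum differs from $g(fQ)$ by at most $\sum_{d>Q}fQ/d^2\le f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Replacing every $f_j$ by $sf_j$ turns $F(t)$ into $F(st)$ and $G(1)$ into $sG(s)$. We may therefore assume that $G(1)\ne0$.

List as $p_1<p_2<\cdots$ the primes congruent to $3$ modulo $4$ that divide no numerator or denominator of any $f_j$, and let $Q=p_1\cdots p_\ell$ with $\ell$ large. Passing from $f_j$ to $f_jQ$ changes the Euler factor in~\eqref{eq:euler} at each $p\mid Q$ from $1-p^{-2}$ to $-1-p^{-1}$, and leaves the other factors alone. So every $g(f_j)$ is multiplied by the same number, and Lemma~\ref{lem:mean} becomes
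\begin{equation}\label{eq:final}
\frac1Q\sum_{Q\le n<2Q}\frac{F(t_n)}{t_n}
=(-1)^\ell\,\frac{G(1)}4\prod_{p\mid Q}\Big(1-\frac1p\Big)^{-1}+O(1).
\end{equation}
Put $y=p_\ell$. By~\eqref{eq:mertens} and the trivial bound $Q\le y^y$,
\[
\prod_{p\mid Q}\Big(1-\frac1p\Big)^{-1}\ge\exp\sum_{p\mid Q}\frac1p
\gg\sqrt{\log y}\gg\sqrt{\log\log(2Q^2)}.
\]
All the $t_n$ in~\eqref{eq:final} lie between $Q^2$ and $2Q^2$. Hence there is a constant $\kappa>0$ such that, for each large $\ell$, at least one of them satisfies
\[
(-1)^\ell G(1)\,F(t_n)\ge\kappa\,t_n\sqrt{\log\log t_n}.
\]
Letting $\ell\to\infty$ through even values and through odd values gives oscillations of both signs.
\end{proof}

\begin{remark}
The direction of the rescaling matters because $g$ changes sign on the integers. For example, $g(3)=-\frac32g(1)$, so the positive combination $9E_\Delta(t)+2E_\Delta(3t)$ has $G(1)=0$. The auxiliary prime in~\cite{BMNR} rules out cancellation of this kind by changing the character. On the reciprocals of integers, by~\eqref{eq:linear}, the character does not appear at all.
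\end{remark}

\end{document}
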